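\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\SE}{\mathcal{E}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
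\numberwithin{equation}{section}

\title[Parabolic moduli spaces and Hecke lines]
{Isomorphisms of moduli spaces of parabolic bundles via Hecke lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alfaya and G\'omez that every
isomorphism between moduli spaces of parabolic bundles (with full flags,
generic weights and fixed determinant) is built from pullback, tensor product,
dualization and Hecke transformations. The proof rests on the projective lines
obtained by moving a single step of the parabolic structure. It uses neither
Higgs bundles nor the corresponding theorem for vector bundles.

The argument lowers the genus bound from $6$ to $3$, and to $2$ in rank at
least $3$. It also classifies the birational maps which are isomorphisms in
codimension one.
\end{abstract}

\maketitle
\tableofcontents

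\section{Introduction}

Let $X$ be a connected smooth complex projective curve of genus $g$, marked
with a finite nonempty set of points $D$. Fix a rank $r\ge 2$, a line bundle
$\xi$ and generic full flag weights $\alpha$. The $\alpha$-stable parabolic
bundles on $(X,D)$ with determinant $\xi$ form a smooth projective variety
$\SM(X,r,\alpha,\xi)$. This paper is about the isomorphisms between such
varieties.

For bundles without parabolic structure, Kouvidakis and Pantev \cite{KP} showed
by means of the Hitchin system that all automorphisms of the moduli space come
from automorphisms of the curve, tensor products with line bundles and
dualization. Proofs based on Hecke curves were found by Hwang and Ramanan
\cite{HR} and by Sun \cite{Sun05}, and a proof based on the nilpotent cone by
Biswas, G\'omez and Mu\~noz \cite{BGM}.

Parabolic bundles admit a fourth operation, the Hecke transformation at a
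marked point. Alfaya and G\'omez \cite{AG} call the compositions of the four
operations \emph{basic transformations}, and their main result
\cite[Theorem 1.1]{AG} is the case $g,g'\ge 6$ of the following statement (see
Theorem \ref{thm:main}).

\begin{theorem}\label{thm:intro}
Let $(X,D)$ and $(X',D')$ be marked curves of genera $g$ and $g'$, and let
$$\Phi:\SM(X,r,\alpha,\xi)\longrightarrow\SM(X',r',\alpha',\xi')$$
be an isomorphism, where $\alpha$ and $\alpha'$ are generic full flag weights.
Assume that $(r-1)(g-1)\ge 2$ and $(r'-1)(g'-1)\ge 2$. Then
\begin{enumerate}
\item $r=r'$;
\item there is an isomorphism $\sigma:X\to X'$ with $\sigma(D)=D'$;
\item there is a basic transformation $T$ with
$\sigma^*\Phi(E,E_\bullet)\cong T(E,E_\bullet)$ at every point $(E,E_\bullet)$
of $\SM(X,r,\alpha,\xi)$.
\end{enumerate}
\end{theorem}

Part (2) was first obtained, in rank two and for small weights, in \cite{BBB}.
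There are related classifications for fixed degree \cite{Al}, in rank two on
$\PP^1$ \cite{AFKM}, and in rank three on an elliptic curve \cite{AKL}.

The proof in \cite{AG} goes through the cotangent bundle. It recovers in turn
the Hitchin map, its discriminant, the curve, the linear structure of the
Hitchin base and the Lie algebra bundle of parabolic endomorphisms of a general
point. It then classifies the parabolic bundles with a given Lie algebra
bundle, and finally passes from general points to all points. We need none of
these steps, and work on the moduli space $\SM$ itself.

A flag at $x\in D$ is the same as a periodic chain of sheaves $E^i_x$. Moving
one member of the chain traces out a projective line in $\SM$, which we call a
Hecke line. The proof has three steps.
\begin{enumerate}
\item Hecke lines have trivial normal bundle, and the line bundles tangent to
the $r$ families attached to $x$ have trivial tensor product. These two facts
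force $\Phi$ to permute the families of Hecke lines. The permutation tells us
which Hecke transformation to apply and whether to dualize.
\item The restriction of the universal bundle $\SE$ to $\{x\}\times\SM$ is an
iterated extension of line bundles. The cohomology of $\PP^1$ shows that it is
determined by these line bundles, and that it has at most a one-dimensional
space of infinitesimal deformations.
\item It follows that the pairs $(y,y')$ with $\Hom(\SE|_y,\SE'|_{y'})\ne 0$
contain a curve in $X\times X'$. This curve is the graph of $\sigma$, and the
homomorphisms fit together into an isomorphism of universal families.
\end{enumerate}
Apart from the existence of the moduli spaces and general algebraic geometry,
the only result quoted in the proof is the computation by Drezet and Narasimhan
\cite{DN} of the Picard group of the moduli space of vector bundles.

Several ingredients have a history. Hecke curves go back to Narasimhan and
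Ramanan \cite{NR75,NR78}. So does the use of the Hecke correspondence to show
that $\SE|_y$ deforms only by moving $y$, and step (2) is a parabolic version
of their computation. The idea of finding $X$ inside a moduli space of sheaves
through the bundles $\SE|_y$ also appears in \cite{BB}. The lines obtained by
moving one subspace of a flag occur in \cite[\S 4]{AG}, where they produce
rational curves in Hitchin fibers. Reading a Dynkin diagram from several
$\PP^1$-fibrations is the method used to recognize flag varieties in
\cite{OSWW,GS}; our diagram is a union of affine diagrams of type
$\widetilde A_{r-1}$.

A birational map is called \emph{$k$-birational} if it restricts to an
isomorphism between open sets whose complements have codimension at least $k$.
Alfaya and G\'omez extend their theorem to $3$-birational maps, and expect it
to hold for $2$-birational maps \cite[\S 8]{AG}. We confirm this (see Theorem
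\ref{thm:bir}).

\begin{theorem}\label{thm:introbir}
Theorem \ref{thm:intro} holds for $2$-birational maps $\Phi$, with
\textup{(3)} valid wherever $\Phi$ is defined.
\end{theorem}

Section \ref{sec:moduli} fixes the notation and contains a dimension count.
Hecke lines are introduced in Section \ref{sec:lines}, and applied to the
universal bundle in Section \ref{sec:universal}. Theorem \ref{thm:intro} and
the resulting description of the automorphism group are proved in Section
\ref{sec:iso}. Theorem \ref{thm:introbir} is deduced in Section \ref{sec:bir}.

\section{Moduli spaces and basic transformations}\label{sec:moduli}

We always assume that $r\ge 2$, $D\neq\emptyset$ and $(r-1)(g-1)\ge 2$. An open
set is \emph{big} if its complement has codimension at least two. On a smooth
variety, line bundles and homomorphisms of vector bundles extend uniquely from
big open sets.

A \emph{quasi-parabolic bundle} $(E,E_\bullet)$ is a rank $r$ vector bundle $E$
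on $X$ with a complete flag in $E|_x$ for each $x\in D$. Taking preimages in
$E$ turns the flag into a chain of sheaves
$$E=E_x^0\supsetneq E_x^1\supsetneq\dots\supsetneq E_x^r=E(-x),$$
which we extend to all integers by $E_x^{i+r}=E_x^i(-x)$.

A system of weights consists of real numbers
$\alpha_1(x)<\dots<\alpha_r(x)<\alpha_1(x)+1$ for each $x\in D$. Only their
differences matter, so we do not insist that they lie in $[0,1)$. For $0<k<r$
and a collection $I=(I_x)_{x\in D}$ of $k$-element subsets of $\{1,\dots,r\}$,
put
$$w_\alpha(I)=\sum_{x\in D}\ \sum_{i\in I_x,\ j\notin I_x}
\bigl(\alpha_i(x)-\alpha_j(x)\bigr).$$
A subbundle $F\subset E$ of rank $k$ determines such a collection, namely
$I_x=\{i: F\cap E_x^{i-1}\ne F\cap E_x^i\}$. After rearranging the usual slope
inequality, $(E,E_\bullet)$ is \emph{$\alpha$-stable} if and only if every such
$F$ satisfies
\begin{equation}\label{eq:stable}
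\deg\sHom(F,E/F)>w_\alpha(I).
\end{equation}
The weights are \emph{generic} if no $w_\alpha(I)$ is an integer. For a fixed
determinant, two systems of weights lie in the same \emph{stability chamber} if
they have the same stable bundles.

Let $\alpha$ be generic. The stable bundles with determinant $\xi$ have only
scalar automorphisms, and they have a smooth projective moduli space
$\SM=\SM(X,r,\alpha,\xi)$ \cite{MS}. Since the flags are full, there is a
universal family $(\SE,\SE_\bullet)$ on $X\times\SM$
\cite[Proposition 3.2]{BY}. Two families which induce the same map to $\SM$
differ by a line bundle on the base.

The following operations act on families of quasi-parabolic bundles.
\begin{itemize}
\item Pullback by an automorphism $\sigma$ of $X$ with $\sigma(D)=D$.
\item Tensor product with a line bundle $L$ on $X$.
\item Dualization, with chains $(E^\vee)_x^i=(E_x^{-i})^\vee$. The new weights
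are $(-\alpha_r,\dots,-\alpha_1)$.
\item The Hecke transformation $\SH_x$ at $x\in D$. It replaces $E$ by $E_x^1$
and each $E_x^i$ by $E_x^{i+1}$, and keeps the other flags. The new weights at
$x$ are $(\alpha_2,\dots,\alpha_r,\alpha_1+1)$.
\end{itemize}
Each operation changes the two sides of \eqref{eq:stable} by the same integer
(in the last two cases, replace $F$ by $(E/F)^\vee$ and by $F\cap E_x^1$
respectively). It therefore preserves genericity and stability, and gives an
isomorphism of $\SM$ onto the moduli space for the new weights and determinant.

For $H=\sum_{x\in D}h_xx$ with $0\le h_x<r$, let $\SH_H$ be the composition of
the $\SH_x^{h_x}$. Following \cite{AG}, the \emph{basic transformation}
$T=(\sigma,s,L,H)$ sends $(E,E_\bullet)$ to
$\sigma^*(L\otimes\SH_H(E,E_\bullet))$ if $s=1$, and to the dual of this if
$s=-1$. We write $T(\alpha)$ and $T(\xi)$ for the new weights and determinant.
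Note that $\SH_x^r$ is the tensor product with $\SO_X(-x)$, and that
dualization conjugates $\SH_x$ to its inverse. So every composition of the four
operations can be written in this form, and the basic transformations form a
group $\ST$.

Let $\FM$ be the stack of all quasi-parabolic bundles with an isomorphism
$\det E\cong\xi$, rigidified by the group $\mu_r$ of scalar automorphisms. It
is smooth and irreducible, and contains $\SM$ as an open substack. The next
estimate is standard (compare \cite[Proposition 5.1]{Sun00}).

\begin{lemma}\label{lem:codim}
The complement of $\SM$ in $\FM$ has codimension at least $3$. The locus in
$\FM$ where the vector bundle $E$ is not stable has codimension at least $2$.
\end{lemma}

\begin{proof}
Consider the points of $\FM$ admitting a subbundle $F$ with given rank $k$,
given collection $I$ and given $\delta=\deg\sHom(F,E/F)$. The dimension of the
stack of pairs $F\subset E$ is that of the stack of bundles $E$ plus
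$\chi(\sHom(F,E/F))$. The flags in $E|_x$ for which $F$ has the set $I_x$ form
a subvariety of codimension
$$c_x=\#\{(i,j): i\in I_x,\ j\notin I_x,\ i>j\}$$
in the flag variety. By Riemann--Roch, our locus has codimension at least
$$k(r-k)(g-1)-\delta+\sum_x c_x\ \ge\ 2-\delta+\sum_x c_x .$$
We have $w_\alpha(I)<\sum_x c_x$, because $\alpha_i(x)-\alpha_j(x)$ is less
than $1$ for $i>j$ and negative for $i<j$. So if $F$ violates
\eqref{eq:stable}, then $\delta<\sum_x c_x$. If $F$ violates the stability of
$E$, then $\delta\le 0$.
\end{proof}

\section{Hecke lines}\label{sec:lines}

For $y\in X$ we regard $\SE|_y=\SE|_{\{y\}\times\SM}$ as a vector bundle on
$\SM$. For $x\in D$ we define line bundles on $\SM$ by
$$\SL_{x,i}=\SE_x^{i-1}/\SE_x^i,\qquad
\SR_{x,i}=\SL_{x,i}\otimes\SL_{x,i+1}^{-1}.$$
The graded pieces of the flag of $\SE|_x$ are $\SL_{x,1},\dots,\SL_{x,r}$. Up
to isomorphism these line bundles depend only on $i$ modulo $r$, and therefore
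\begin{equation}\label{eq:product}
\bigotimes_{i\in\ZZ/r}\SR_{x,i}\cong\SO_\SM .
\end{equation}

A \emph{type} is a pair $a=(x,i)\in D\times\ZZ/r$. Forgetting the sheaves
$E_x^j$ with $j\equiv i$ defines a morphism of stacks
$\pi_a:\FM\to\mathfrak B_a$. For $i\ne0$ it deletes one subspace from the flag
at $x$, and the case $i=0$ is reduced to this one by applying $\SH_x$. To
recover $E_x^i$ is to choose a line in the two-dimensional vector space
$E_x^{i-1}/E_x^{i+1}$. Hence $\pi_a$ is smooth and proper, with fibers $\PP^1$.

\begin{definition}
A Hecke line of type $a$ is a fiber of $\pi_a$ all of whose points are stable.
We denote by $U_a\subset\SM$ the union of these lines, and by $\deg_a A$ the
degree of a line bundle $A$ on any one of them.
\end{definition}

\begin{lemma}\label{lem:lines}
Let $a=(x,i)$ be a type.
\begin{enumerate}
\item $U_a$ is a big open subset of $\SM$. It is a $\PP^1$-bundle over a smooth
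algebraic space $B_a$, with relative tangent bundle $\SR_a|_{U_a}$.
\item There is an integer $e_a$ such that, for all $y\ne x$, the bundle
$\SE|_y$ restricts to $\SO(e_a)^{\oplus r}$ on the lines of type $a$, and
$$\deg_a\SL_b=\begin{cases}
e_a+1& \text{if } b=(x,i),\\
e_a-1& \text{if } b=(x,i+1),\\
e_a&\text{otherwise.}\end{cases}$$
\item The following sequence of bundles on $\SM$ does not split:
\begin{equation}\label{eq:euler}
0\longrightarrow\SL_{x,i+1}\longrightarrow\SE_x^{i-1}/\SE_x^{i+1}
\longrightarrow\SL_{x,i}\longrightarrow0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The complement of $U_a$ in $\FM$ is $\pi_a^{-1}\pi_a(\FM\setminus\SM)$. It is
closed, and has codimension at least $2$ by Lemma \ref{lem:codim}. Put
$B_a=\pi_a(U_a)$. An automorphism of a point of $B_a$ has a fixed point on the
fiber $\PP^1$. It is then an automorphism of a stable bundle, hence a scalar.
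So $B_a$ is an algebraic space. The relative tangent bundle of the space of
lines in $\SE_x^{i-1}/\SE_x^{i+1}$ is $\sHom(\SL_{x,i+1},\SL_{x,i})=\SR_a$.

In the tautological family over a fiber of $\pi_a$, only the sheaves $E_x^j$
with $j\equiv i$ move, and they do not move away from $x$. For this family
\eqref{eq:euler} is the nonsplit sequence
$0\to\SO(-1)\to\SO^{\oplus2}\to\SO(1)\to0$. The restriction of the universal
family is its twist by some $\SO(e_a)$. This gives (2) and (3).
\end{proof}

By (1), Hecke lines have trivial normal bundle, and a general line of each type
lies in any given big open set. Moreover, a nonzero map of line bundles
$A\to A'$ forces $\deg_aA\le\deg_aA'$ for all $a$.

By (2), $\deg_a\det\SE|_y=re_a$ for all $y\in X$. Call $(x,i)$ and $(x,i\pm1)$
\emph{adjacent}. Then (2) also gives
\begin{equation}\label{eq:cartan}
\deg_a\SR_b\ \begin{cases}
=2&\text{if } a=b,\\
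<0&\text{if $a$ and $b$ are adjacent},\\
=0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:pic}
A line bundle $A$ on $\SM$ with $\deg_aA=0$ for every type $a$ is trivial. In
particular $H^1(\SM,\SO_\SM)=0$.
\end{lemma}

\begin{proof}
The moduli space of semistable vector bundles of rank $r$ and determinant $\xi$
is locally factorial, with Picard group $\ZZ$
\cite[Th\'eor\`emes A and B]{DN}. So every line bundle on its stable locus $N$
is a power of the restriction $\Theta$ of the ample generator.

Let $P\subset\FM$ be the open set where $E$ is stable. The forgetful map
$p:P\to N$ is \'etale locally trivial, and its fiber is a product of flag
varieties. By Lemma \ref{lem:codim}, $P\cap\SM$ is big in both $P$ and $\SM$.
Thus we may view $A$ as a line bundle on $P$, and general Hecke lines lie in
$P$. Those of types $(x,i)$ with $i\ne 0$ are the Schubert lines in the fibers
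of $p$, and a line bundle on a product of flag varieties is determined by its
degrees on the Schubert lines. Hence $A$ is trivial on the fibers, and
$A\cong p^*\Theta^m$ for some $m$.

Let $C\subset P$ be a line of type $a=(x,0)$. If $p$ contracted $C$ to a point
$E$, then $\SE|_{X\times C}\cong E\boxtimes\SO(e_a)$. This is impossible,
because the subbundle $\SL_{x,r}\subset\SE|_x$ has degree $e_a+1$ on $C$. So
$p^*\Theta$ has positive degree on $C$, and $m=0$.

It follows that $\Pic^0(\SM)=0$, which gives the last assertion.
\end{proof}

\section{Restrictions of the universal bundle}\label{sec:universal}

In the next two results we fix $x\in D$ and write $\SL_i=\SL_{x,i}$.
Congruences are modulo $r$.

\begin{lemma}\label{lem:ext}
We have $\Hom(\SL_i,\SL_j)=0$ unless $j\equiv i$, and $\Ext^1(\SL_i,\SL_j)=0$
unless $j\equiv i+1$. Moreover $\dim\Ext^1(\SL_i,\SL_{i+1})=1$.
\end{lemma}

\begin{proof}
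The case $j\equiv i$ is covered by Lemma \ref{lem:pic}. Let $j\not\equiv i$,
and put $A=\SL_j\otimes\SL_i^{-1}$ and $a=(x,i)$. Then $\deg_aA<0$, so
$H^0(\SM,A)=0$ and $\pi_{a*}(A|_{U_a})=0$. An extension of vector bundles which
splits on a big open set splits everywhere, so
$$H^1(\SM,A)\hookrightarrow H^1(U_a,A)=H^0(B_a,R^1\pi_{a*}A).$$
If $j\not\equiv i+1$, then $\deg_aA=-1$ and the right side vanishes. If
$j\equiv i+1$, then $A=\SR_a^{-1}$ is the relative canonical bundle, and the
right side is $H^0(B_a,\SO)=H^0(U_a,\SO)=\CC$. In this case \eqref{eq:euler}
provides a nonzero class.
\end{proof}

\begin{proposition}\label{prop:rigid}
The bundle $\SE|_x$ has the following properties.
\begin{enumerate}
\item $h^0(\sEnd\,\SE|_x)=1$ and $h^1(\sEnd\,\SE|_x)\le1$.
\item The first order deformation $\SE/\SE(-2x)$ of $\SE|_x$ is not trivial.
\item Let $V=V^0\supset\dots\supset V^r=0$ be a filtered bundle on $\SM$ with
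$V^{i-1}/V^i\cong\SL_i$, such that none of the extensions $V^{i-1}/V^{i+1}$,
$0<i<r$, splits. Then $V\cong\SE|_x$, and every nonzero map $\SE|_x\to V$ is an
isomorphism of filtered bundles.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) There are no nonzero maps between different graded pieces of $\SE|_x$. So
an endomorphism preserves the flag, and is determined by the scalars by which
it acts on $\SL_1,\dots,\SL_r$. Consecutive scalars agree because
\eqref{eq:euler} does not split. Thus $h^0=1$.

By the long exact sequence, $h^1-h^0$ is subadditive in short exact sequences.
The bundle $\sEnd\,\SE|_x$ has a filtration with graded pieces
$\SL_j\otimes\SL_i^{-1}$, $1\le i,j\le r$. By Lemma \ref{lem:ext}, $h^1-h^0$
equals $-1$ on $r$ of these pieces, $1$ on $r$ of them, and $0$ on the rest.
Hence $h^1\le h^0$.

(2) Otherwise $\SE_x^0/\SE_x^{2r}\to\SE_x^0/\SE_x^r$ would have an
$\SO_\SM$-linear section. Restricting it to $\SE_x^{r-1}/\SE_x^r$ and reducing
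modulo $\SE_x^{r+1}$ would split \eqref{eq:euler} for $i=r$.

(3) We show by induction on $k$ that the hypotheses determine the filtered
bundle $V/V^k$ up to isomorphism. For $0<k<r$, Lemma \ref{lem:ext} gives
$\Ext^1(V/V^{k-1},\SL_{k+1})=0$. So the restriction map
$$\Ext^1(V/V^k,\SL_{k+1})\longrightarrow\Ext^1(\SL_k,\SL_{k+1})\cong\CC$$
is injective. The class of $V/V^{k+1}$ has nonzero image. It is therefore
unique up to a nonzero scalar, which completes the induction. Since $\SE|_x$
also satisfies the hypotheses, there is a filtered isomorphism $\SE|_x\to V$.
By (1), every other map is a multiple of it.
\end{proof}

At the unmarked points we only need the following fact.

\begin{lemma}\label{lem:sub}
Let $y\notin D$, and let $\SK\subset\SE|_y$ be a coherent subsheaf of rank $k$,
with $0<k<r$. Then $\deg_a\det\SK\ne ke_a$ for some type $a$.
\end{lemma}

\begin{proof}
Otherwise $(\det\SK)^r\cong(\det\SE|_y)^k$ by Lemma \ref{lem:pic}. Add $y$ to
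$D$, and give it weights which are very close to each other. The new system is
generic, and by \eqref{eq:stable} the flag at $y$ does not affect stability. So
the new moduli space is the bundle $q:\widetilde\SM\to\SM$ of complete flags in
$\SE|_y$. Its universal family $\widetilde\SE$ is the pullback of $\SE$, with
the tautological flag at $y$.

A general flag is transverse to a given subspace, so
$q^*\SK\to\widetilde\SE_y^0/\widetilde\SE_y^k$ is generically an isomorphism.
Its determinant is a nonzero map
$$q^*\det\SK\longrightarrow\SL_{y,1}\otimes\dots\otimes\SL_{y,k}.$$
Apply Lemma \ref{lem:lines} to $\widetilde\SM$ and the type $b=(y,0)$. The
source has degree $\frac kr\deg_b\det\widetilde\SE|_y=ke_b$, while the target
has degree $ke_b-1$. This is a contradiction.
\end{proof}

\section{Isomorphisms between moduli spaces}\label{sec:iso}

Let $\SM'=\SM(X',r',\alpha',\xi')$ be a second moduli space satisfying our
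standing assumptions. Its objects are marked with a prime.

\begin{proposition}\label{prop:match}
Let $\Phi$ be an isomorphism between big open subsets of $\SM$ and $\SM'$. Then
$r=r'$, and there are a bijection $x\mapsto x'$ from $D$ to $D'$, integers
$0\le h_x<r$ and signs $\epsilon_x=\pm1$ with the following property. If
$a=(x,h_x+\epsilon_xi)$ and $a'=(x',i)$, then $\Phi$ takes general lines of
type $a$ to lines of type $a'$, and $\Phi^*\SR'_{a'}\cong\SR_a$.
\end{proposition}

\begin{proof}
Use $\Phi$ to identify the two open sets, and hence the Picard groups. Say that
a type $a$ of $\SM$ and a type $a'$ of $\SM'$ \emph{match} if $\SR_a$ and
$\SR'_{a'}$ are the same subbundle of the tangent bundle over some big open
set. In that case $\SR_a\cong\SR'_{a'}$. Also, the general lines of the two
types are integral curves of the same line field, so they coincide and
$\deg_a=\deg_{a'}$. By \eqref{eq:cartan}, a type matches at most one type.

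We claim that \emph{if $\deg_{a'}\SR_{x,i}\neq0$, then $a'$ matches $(x,k)$ for
some $k$.} Indeed, by \eqref{eq:product} there is a $k$ with
$\deg_{a'}\SR_{x,k}>0$. A general line $C'$ of type $a'$ lies in $U_{x,k}$ and
has trivial normal bundle. Therefore the composition
$$\SR_{x,k}|_{C'}\longrightarrow T\SM|_{C'}\longrightarrow N_{C'}$$
vanishes. So the subbundles $\SR_{x,k}$ and $\SR'_{a'}$ agree generically, and
hence wherever both are defined. This proves the claim, which also holds with
$\SM$ and $\SM'$ exchanged.

Let $x\in D$. The bundle $\SR_{x,0}$ is not trivial, so by Lemma \ref{lem:pic}
it has nonzero degree on some Hecke line of $\SM'$. By the claim, some type
$(x,k)$ matches a type $a'$. Then $\SR'_{a'}\cong\SR_{x,k}$ has negative degree
on the lines of type $(x,k+1)$, so the claim shows that $(x,k+1)$ is matched as
well. Continuing in this way, every type of $\SM$ is matched. By symmetry, so
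is every type of $\SM'$.

Matching is thus a bijection $D\times\ZZ/r\to D'\times\ZZ/r'$, and by
\eqref{eq:cartan} it is an isomorphism of adjacency graphs. The graph of $\SM$
has one component for each point of $D$, which is a cycle of length $r$ (a
single edge if $r=2$). Hence $r=r'$, and the bijection is a rotation or a
reflection on each component.
\end{proof}

Now let $\Phi:\SM\to\SM'$ be an isomorphism, and fix a point $o\in D$. If $r=2$
we take all $\epsilon_x=1$. For $H=\sum h_xx$, the transformation $\SH_H$ turns
lines of type $(x,i)$ into lines of type $(x,i-h_x)$. Dualization turns them
into lines of type $(x,-i)$. Let $T_0$ be $\SH_H$, followed by dualization if
$\epsilon_o=-1$. After replacing $\SM$ by $T_0(\SM)$ and $\Phi$ by
$\Phi\circ T_0^{-1}$, we have
\begin{equation}\label{eq:normal}
h_x=0\ \text{ for all }x\in D,\qquad \epsilon_o=1 .
\end{equation}

Identify $\SM'$ with $\SM$ through $\Phi$. Then $\SR'_{o',i}\cong\SR_{o,i}$ for
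all $i$. After twisting $\SE'$ by a line bundle on $\SM$, we therefore have
$\SL'_{o',i}\cong\SL_{o,i}$ for all $i$. By Lemma \ref{lem:lines}(3) for
$\SM'$, Proposition \ref{prop:rigid}(3) applies to $V=\SE'|_{o'}$ and gives
\begin{equation}\label{eq:seed}
\SE|_o\cong\SE'|_{o'} .
\end{equation}
Taking determinants shows that $e_a=e'_{a'}$ whenever $a$ matches $a'$.

\begin{proposition}\label{prop:torelli}
In this situation, the closed set
$$Z=\{(y,y')\in X\times X' : \Hom(\SE|_y,\SE'|_{y'})\ne0\}$$
is a smooth curve near $(o,o')$. Its irreducible component through this point
is the graph of an isomorphism $\sigma:X\to X'$, and $\sigma(x)=x'$ for all
$x\in D$.
\end{proposition}

\begin{proof}
Let $x\in D$ and $y'\ne x'$. On a general line of type $a=(x,i)$, the bundle
$\SL_{x,i}$ has degree $e_a+1$, while $\SE'|_{y'}$ restricts to
$\SO(e_a)^{\oplus r}$. So $\Hom(\SL_{x,i},\SE'|_{y'})=0$ for all $i$, and
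$(x,y')\notin Z$. In the same way, the lines of type $(x',i-1)$ show that
$\Hom(\SE|_y,\SL'_{x',i})=0$ for $y\ne x$. Thus
\begin{equation}\label{eq:fibers}
Z\cap\bigl((\{x\}\times X')\cup(X\times\{x'\})\bigr)\subset\{(x,x')\}
\qquad\text{for all }x\in D.
\end{equation}

Consider the bundle $\sHom(\SE,\SE')$ on $X\times X'\times\SM$. On a
neighborhood of $(o,o')$ in $X\times X'$ there is a finite complex
$K^0\to K^1\to\cdots$ of free modules of finite rank which computes its
cohomology along $\SM$ after any base change \cite[\S 5]{Mu}. After shrinking
the neighborhood and removing acyclic summands, the differentials vanish at
$(o,o')$. By \eqref{eq:seed} and Proposition \ref{prop:rigid}(1), $K^0$ then
has rank $1$ and $K^1$ has rank at most $1$. So the first differential is a
single function $f$ (we put $f=0$ if $K^1=0$). It vanishes at $(o,o')$, and $Z$
is locally its zero set.

The restriction of $f$ to $X\times\{o'\}$ has a simple zero at $o$. Otherwise
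the first differential would vanish on the subscheme $2o\times\{o'\}$, and
\eqref{eq:seed} would lift to an isomorphism
$\SE/\SE(-2o)\cong\SE'|_{o'}\otimes_\CC\SO_{2o}$. This is excluded by
Proposition \ref{prop:rigid}(2). By symmetry, $f$ also has a simple zero along
$\{o\}\times X'$.

Hence $Z$ is a smooth curve near $(o,o')$, transverse to $X\times\{o'\}$ and to
$\{o\}\times X'$. Let $\Gamma$ be its component through this point. By
\eqref{eq:fibers}, $\Gamma$ meets these two curves nowhere else. So both
projections of $\Gamma$ have degree one, and $\Gamma$ is the graph of an
isomorphism $\sigma$. Finally, \eqref{eq:fibers} gives $\sigma(x)=x'$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Phi:\SM(X,r,\alpha,\xi)\to\SM(X',r',\alpha',\xi')$ be an isomorphism,
where the weights are generic and full flag, $(r-1)(g-1)\ge2$ and
$(r'-1)(g'-1)\ge2$. Then $r=r'$, and there are an isomorphism
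$\sigma:(X,D)\to(X',D')$ and a basic transformation $T$ such that
\begin{itemize}
\item $\sigma^*\Phi(E,E_\bullet)\cong T(E,E_\bullet)$ for every
$(E,E_\bullet)\in\SM(X,r,\alpha,\xi)$;
\item $\sigma^*\xi'\cong T(\xi)$;
\item $\sigma^*\alpha'$ and $T(\alpha)$ lie in the same stability chamber.
\end{itemize}
If $r=2$, then $T$ can be chosen without dualization.
\end{theorem}

\begin{proof}
Proposition \ref{prop:match} gives $r=r'$. Arrange \eqref{eq:normal} and
\eqref{eq:seed} as above, and identify $(X',D')$ with $(X,D)$ through the
isomorphism $\sigma$ of Proposition \ref{prop:torelli}. Both universal families
now live on $X\times\SM$.

The space $\Hom(\SE|_y,\SE'|_y)$ is nonzero for all $y$, and has dimension one
for $y=o$. By semicontinuity, the torsion free sheaf
$L=\pr_{X*}\sHom(\SE,\SE')$ has rank one, so it is a line bundle. Let
$$u:\pr_X^*L\otimes\SE\longrightarrow\SE'$$
be the evaluation map. Its restriction $u_y:\SE|_y\to\SE'|_y$ is nonzero for
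every $y$, since otherwise a local generator of $L$ would be divisible in $L$
by a uniformizer at $y$. We show that each $u_y$ is an isomorphism, compatible
with the flags when $y\in D$.

\emph{Marked points.} Let $x\in D$. As $u_x\ne0$, there is a nonzero map
$\SL_{x,i}\to\SL'_{x',j}$ for some $i$ and $j$. Thus
$\deg_a\SL_{x,i}\le\deg_a\SL'_{x',j}$ for all $a$. We evaluate both sides with
Lemma \ref{lem:lines}(2). For $a=(x,i)$ the left side is $e_a+1$, so $a$
matches $(x',j)$. For the type $a$ matching $(x',j-1)$ the right side is
$e_a-1$, so $a=(x,i-1)$. Hence $i\equiv\epsilon_xj$ and
$i-1\equiv\epsilon_x(j-1)$, which gives $\epsilon_x\equiv1$ modulo $r$.

Therefore, for each $k$, the bundles $\SL_{x,k}$ and $\SL'_{x',k}$ have the
same degree on every Hecke line. They are isomorphic by Lemma \ref{lem:pic}. By
Proposition \ref{prop:rigid}(3), $u_x$ is an isomorphism of filtered bundles.

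\emph{Unmarked points.} Let $y\notin D$, and let $k<r$ be the rank of
$\SK=\ker u_y$. The image of $u_y$ is torsion free, so $\SK$ is a subbundle
over a big open set. On a general line of any type $a$, the map $u_y$ is an
endomorphism of $\SO(e_a)^{\oplus r}$, that is, a constant matrix, and its rank
is $r-k$. So $\SK$ restricts to $\SO(e_a)^{\oplus k}$. Lemma \ref{lem:sub}
forces $k=0$. Then $\det u_y$ is a nonzero map between two line bundles which
are isomorphic by Lemma \ref{lem:pic}. It vanishes nowhere, so $u_y$ is an
isomorphism.

Thus $u$ is an isomorphism of families of quasi-parabolic bundles. In terms of
the original $\Phi$, it says that
$$\sigma^*\Phi(E,E_\bullet)\cong L\otimes T_0(E,E_\bullet)$$
at every point, and the right side defines a basic transformation $T$. Taking
determinants gives $\sigma^*\xi'\cong T(\xi)$. As $(E,E_\bullet)$ runs through
$\SM$, the left side runs through all $\sigma^*\alpha'$-stable bundles with
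this determinant, and the right side through all $T(\alpha)$-stable ones. So
the two systems of weights lie in the same chamber.
\end{proof}

We also recover the description of the automorphism group given in \cite{AG}.

\begin{corollary}
The group $\Aut(\SM)$ is isomorphic to the group of those
$T=(\sigma,s,L,H)\in\ST$ which preserve $\xi$ and the stability chamber of
$\alpha$, and which have $s=1$ if $r=2$.
\end{corollary}

\begin{proof}
This group maps onto $\Aut(\SM)$ by Theorem \ref{thm:main}. Suppose that $T$
acts trivially. It takes lines of type $(x,i)$ to lines of type
$(\sigma^{-1}(x),s(i-h_x))$, so $\sigma$ fixes $D$ pointwise, $H=0$ and $s=1$.
We then have an isomorphism of families
$\sigma^*(L\otimes\SE)\cong\SE\otimes A$ with $A\in\Pic(\SM)$. Comparing graded
pieces at $o$ shows that $A$ is trivial.

Apply Proposition \ref{prop:torelli} with $\SE'=\SE$. The graph of $\sigma$ and
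the diagonal both lie in $Z$ and pass through $(o,o)$, so $\sigma$ is the
identity. Finally, the line bundle $\pr_{X*}\sEnd\,\SE$ is trivialized by the
identity endomorphism, so
$L\cong\pr_{X*}\sHom(\SE,L\otimes\SE)\cong\pr_{X*}\sEnd\,\SE\cong\SO_X$.
\end{proof}

\section{Birational geometry}\label{sec:bir}

We show that a $2$-birational map becomes an isomorphism after a change of
weights. This uses the familiar correspondence between weights and
polarizations (see for instance \cite{LM}). Define the \emph{gaps} of $\alpha$
by
$$d_{x,i}(\alpha)=\alpha_{i+1}(x)-\alpha_i(x)\quad(0<i<r),\qquad
d_{x,0}(\alpha)=1+\alpha_1(x)-\alpha_r(x).$$
Any positive numbers $d_{x,i}$ with sum $1$ at each $x$ are the gaps of a
system of weights.

We need one more standard fact, which comes from the construction of $\SM$ as a
GIT quotient (\cite{Sun00}; see also \cite[\S3]{SZ}). If $\alpha$ is rational
and $m>0$ is sufficiently divisible, then
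$$\Theta_\alpha=(\det R\pr_{\SM*}\SE)^{-m}\otimes
\bigotimes_{x\in D}\bigotimes_{i=1}^{r-1}
\det(\SE_x^0/\SE_x^i)^{m\,d_{x,i}(\alpha)}\otimes(\det\SE|_y)^{\ell}$$
is ample on $\SM$. Here $y\in X$ is a fixed point, and $\ell$ is the integer
for which the expression is unchanged when $\SE$ is twisted by a line bundle on
the base.

\begin{lemma}\label{lem:theta}
For every type $a$ we have $\deg_a\Theta_\alpha=m\,d_a(\alpha)$.
\end{lemma}

\begin{proof}
We may compute with the tautological family over the line, for which $e_a=0$.
If $a=(x,i)$ with $0<i<r$, then $\SE$ is constant and $\det(\SE_x^0/\SE_x^j)$
has degree $\delta_{ij}$. If $a=(x,0)$, then $\SE_x^1$ is constant and
$\SE/\SE_x^1=\SL_{x,1}$ has degree $-1$. So $\det R\pr_{\SM*}\SE$ and all the
$\det(\SE_x^0/\SE_x^j)$ with $0<j<r$ have degree $-1$. The total is
$m-m\sum_{j=1}^{r-1}d_{x,j}(\alpha)=m\,d_{x,0}(\alpha)$.
\end{proof}

\begin{theorem}\label{thm:bir}
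Let $\SM$ and $\SM'$ be moduli spaces as in Theorem \ref{thm:main}, and let
$\Phi:\SM\dashrightarrow\SM'$ be a $2$-birational map. Then $r=r'$, and there
are an isomorphism $\sigma:(X,D)\to(X',D')$ and a basic transformation $T$ such
that $\sigma^*\xi'\cong T(\xi)$ and
$\sigma^*\Phi(E,E_\bullet)\cong T(E,E_\bullet)$ wherever $\Phi$ is defined.
\end{theorem}

\begin{proof}
Proposition \ref{prop:match} gives $r=r'$ and a matching $a\mapsto a'$ of
types. Define weights $\beta$ on $(X,D)$ by $d_a(\beta)=d_{a'}(\alpha')$. A
small perturbation of $\alpha'$ does not change $\SM'$, so we may assume that
$\alpha'$ and $\beta$ are both rational and generic.

By Lemma \ref{lem:codim}, $\SM$ and $\SM_\beta=\SM(X,r,\beta,\xi)$ share a big
open set, and hence have the same general Hecke lines. So $\Phi$ is also a
$2$-birational map $\SM_\beta\dashrightarrow\SM'$, with the same matching.
Lemmas \ref{lem:theta} and \ref{lem:pic} give
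$\Phi^*\Theta_{\alpha'}\cong\Theta_\beta$ for a common $m$. Thus $\Phi$
identifies the section rings of two ample line bundles, and extends to an
isomorphism $\SM_\beta\to\SM'$. Let $\sigma$ and $T$ be given by Theorem
\ref{thm:main} for this isomorphism.

Let $W\subset\SM$ be the domain of $\Phi$. Over the big open set
$W\cap\SM_\beta$, the families $(\sigma\times\Phi)^*(\SE',\SE'_\bullet)$ and
$T(\SE,\SE_\bullet)$ are isomorphic up to a line bundle on the base. The line
bundle, the isomorphism and its inverse all extend over $W$, and the extension
preserves the flags by continuity.
\end{proof}

\end{document}
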